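\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{Solutions of Einstein's field equations in isotropic coordinates with every physically acceptable compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact range of the compactness $\C$ (twice the mass divided by the areal radius) of static anisotropic stars that satisfy the usual physical plausibility conditions. The range is $0<\C<u_*$, where $u_*$ is the compactness of a limiting solution with constant tangential pressure and $0.802<u_*<0.813$. The upper bound needs only non-negative pressures, $\rho\ge p_r+2p_t$ and a non-increasing $p_t$. For such stars it replaces Andr\'easson's bound $8/9$ by the optimal constant. Every smaller compactness is attained by an exact solution whose isotropic metric potentials are polynomials in $r^2$. These solutions also have positive anisotropy and adiabatic index greater than $\frac43$, and they satisfy the no-cracking criterion.
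\end{abstract}

\section{Introduction}

An exact interior solution of Einstein's field equations can represent a star only if it passes several physical tests, and most known perfect fluid solutions fail them (Delgaty and Lake 1998). Allowing the radial pressure $p_r$ to differ from the tangential pressure $p_t$ gives much more freedom (Bowers and Liang 1974). For anisotropic matter the customary tests ask for positive and decreasing density and pressures, subluminal sound speeds, and $\rho\ge p_r+2p_t$ (Knutsen 1988; Ivanov 2017; Su\'arez-Urango et al.\ 2023).

In isotropic coordinates, Govender and Thirukkanesh (2015) studied the spatial potential $B=a/\sqrt{1+br^2}$ with a linear equation of state. Ratanpal and Suthar (2024) combined this potential with a logarithmic temporal potential and tested the resulting solution graphically for the star 4U 1538-52. They later extended the construction to arbitrary $B$, noting that the models so generated need not be acceptable (Ratanpal and Suthar 2025). In curvature coordinates, Ivanov (2017) reduced the graphical part of the tests to one pair of inequalities, and Su\'arez-Urango et al.\ (2023) surveyed several prescriptions for the anisotropy numerically. These works examine particular models. They leave open which ratios of mass to radius an acceptable model can have.

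General bounds on the compactness begin with $\C\le8/9$ for perfect fluids of non-increasing density (Buchdahl 1959). Guven and \'O Murchadha (1999) extended this to $p_t\le p_r$. Bondi (1992) searched for anisotropic models of large redshift, including one with constant $p_r+2p_t$, and Ivanov (2002) obtained $\C\le0.957$ for $2p_t\le\rho$. Andr\'easson (2008) proved $\C\le8/9$ whenever $\rho\ge0$, $p_r\ge0$ and $p_r+2p_t\le\rho$. Karageorgis and Stalker (2008) gave a short proof in the phase plane of Bondi (1964). To our knowledge, $8/9$ is the best bound available for acceptable anisotropic stars. It is approached by thin shells, which violate the monotonicity conditions.

In this work we show that acceptable stars have exactly the compactnesses $0<\C<u_*$, with $0.802<u_*<0.813$, and that exact solutions in isotropic coordinates realise all of them. By comparison, the solution of Ratanpal and Suthar (2024) is acceptable only if $\C<0.64$. We use the phase plane method of Bondi, Karageorgis and Stalker. The new ingredient is a pointwise bound on $p_t$ in terms of the enclosed mass (Lemma \ref{lem:comp}). Section \ref{sec:2} contains the field equations and the solutions. Section \ref{sec:3} gives the physical analysis and proves the two main theorems. Section \ref{sec:4} concludes.

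\section{Solution of Einstein's Field Equations}\label{sec:2}

We take the metric
\begin{equation}\label{metric}
g=-A^2dt^2+B^2\left[dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)\right],\qquad 0\le r\le R,
\end{equation}
where $A$ and $B$ are positive $C^2$ functions of $z=r^2$. The energy-momentum tensor is $T^i{}_j=\mathrm{diag}(-\rho,p_r,p_t,p_t)$, the anisotropy is $\Delta=p_t-p_r$, and $G=c=1$. Let $s=rB$ be the areal radius. With a prime for $d/dr$, put $n=1+rB'/B$ and $\alpha=rA'/A$. The field equations are
\begin{equation}\label{field}
8\pi s^2\rho=1-n^2-2rn',\qquad 8\pi s^2p_r=n^2+2n\alpha-1,\qquad 8\pi s^2p_t=rn'+r\alpha'+\alpha^2 .
\end{equation}
At the centre $n=1$ and $p_r=p_t$. If $p_r\ge0$, the second equation shows that $n$ never vanishes. Then $s'=nB>0$, and $s$ can serve as the radial variable.

Let $m$ be the mass function and define
\[
u=\frac{2m}{s}=1-n^2,\quad v=8\pi s^2p_r,\quad w=4\pi s^2(\rho-p_r),\quad h=8\pi s^2p_t,\quad k=\frac{u+v}{1-u}.
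\]
A dot will denote $s\,d/ds=(r/n)\,d/dr$. Equations (\ref{field}) give $2n\alpha=u+v$ and $rn'=n\alpha-(w+v)$, and hence
\begin{equation}\label{uv}
\dot u=2w+v-u,\qquad \dot v=2h-(w+v)k .
\end{equation}
Conversely, a solution of (\ref{uv}) that is regular at the centre and has $u<1$ determines (\ref{metric}) through
\begin{equation}\label{back}
\ln r=\int\frac{ds}{s\sqrt{1-u}},\qquad B=\frac sr,\qquad \ln A=\int\frac{k\,ds}{2s}.
\end{equation}

The exterior Schwarzschild potentials are $A=(1-M/2r)/(1+M/2r)$ and $B=(1+M/2r)^2$. Suppose that $p_r(R)=0$, and write $s_b=s(R)$. Set $2M=u(R)s_b$. Rescale $r$ so that $R(1+M/2R)^2=s_b$ with $R>M/2$, and rescale $t$ so that $A(R)=n(R)$. At the boundary both metrics then have the same $n$ and the same $\alpha=(1-n^2)/2n$, so $A$, $B$, $A'$ and $B'$ are continuous. The compactness is
\[
\C=2M/s_b=u(R).
\]

\subsection{A two-parameter family}

Let $x=\kappa s^2$, where $\kappa>0$ is a scale, so that the dot equals $2x\,d/dx$. For constants $d\ge3$ and $0\le\varepsilon\le\frac12$ we choose
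\begin{equation}\label{family}
8\pi\rho=\kappa\,[d-(1+\varepsilon)\Pi],\qquad 8\pi p_r=\kappa\,(1-\Pi),\qquad 8\pi p_t=\kappa\,(1-\varepsilon\Pi),
\end{equation}
where $\Pi(x)$ is unknown and $\Pi(0)=0$. With $\mu=u/x$, equations (\ref{uv}) become
\begin{equation}\label{Pi}
\dot\mu+3\mu=d-(1+\varepsilon)\Pi,\qquad \dot\Pi+2(1-\varepsilon)\Pi=\tfrac12\,[d+1-(2+\varepsilon)\Pi]\,k .
\end{equation}

\begin{lemma}\label{lem:fam}
System (\ref{Pi}) has an analytic solution on an interval $[0,x_b]$ with $\Pi(0)=0$ and $\Pi(x_b)=1$. On this interval $u<1$, $d\Pi/dx>0$ and $du/dx>0$. The compactness $\C(d,\varepsilon)=u(x_b)$ is continuous in $(d,\varepsilon)$ and is at most $8d/(d-\frac32)^2$.
\end{lemma}

\begin{proof}
Near the centre we proceed as is usual for such singular systems (cf.\ Rendall and Schmidt 1991). Write (\ref{Pi}) as
\[
\mu(x)=\frac d3-\frac{1+\varepsilon}2\int_0^1t^{1/2}\,\Pi(tx)\,dt,\qquad
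\Pi(x)=x\int_0^1t^{1-\varepsilon}H(tx)\,dt,
\]
where $H=[d+1-(2+\varepsilon)\Pi](\mu+1-\Pi)/[4(1-x\mu)]$. Substitute the first equation into the second. On a sufficiently small disc about $x=0$ this gives a contraction of the set of holomorphic functions with $|\Pi|\le1$. We obtain an analytic solution that depends continuously on $(d,\varepsilon)$. Since $H(0)>0$, it has $d\Pi/dx>0$ at the centre.

While $0\le\Pi\le1$ we have $\frac13(d-\frac32)\le\mu\le\frac d3$, and therefore
\[
0<(\tfrac23d-\tfrac32)\,x\le\dot u\le d\,x\qquad(x>0).
\]
Suppose that $\dot\Pi$ has a first positive zero in this range. There $\dot v=2v\ge0$ and $\dot u>0$, so $\dot k>0$. Differentiating (\ref{Pi}) gives $\ddot\Pi>0$, which is impossible at a first zero. Hence $\Pi$ increases.

If $\Pi$ never reached $1$, then $u$ would tend to $1$ at some finite $x_1$, with $1-u=O(x_1-x)$. The integral of $k$ would diverge, and by (\ref{Pi}) $\Pi$ would be unbounded, a contradiction. So $\Pi$ reaches $1$ with $u<1$. It does so transversally, so $x_b$ and $\C$ are continuous in the parameters.

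Finally, $h\le x$, $w+v\ge\frac12(d-\frac32)x$ and $k\ge u\ge\frac13(d-\frac32)x$. Integrating (\ref{uv}) gives $v\le x-(d-\frac32)^2x^2/24$. Thus $x_b\le24/(d-\frac32)^2$, and $\C\le d\,x_b/3$ gives the stated bound.
\end{proof}

\subsection{The limiting solution}

We call the member $d=3$, $\varepsilon=0$ the \emph{limiting solution}. It is characterised by
\[
p_t=\text{constant},\qquad \rho=p_r+2p_t ,
\]
that is, by $w=h=x$. We write $U(x)$, $V(x)$ and $x_*$ for its $u$, $v$ and $x_b$. Thus
\begin{equation}\label{UV}
\dot U=2x+V-U,\qquad \dot V=2x-\frac{(x+V)(U+V)}{1-U},
\end{equation}
with $U=x+O(x^2)$ and $V=x-x^2+O(x^3)$. The first positive zero of $V$ is $x_*$, and we define
\begin{equation}\label{ustar}
u_*=U(x_*).
\end{equation}

\begin{lemma}\label{lem:lim}
We have $x_*>1$ and $0.802<u_*<0.813$. For $0\le x\le1$,
\begin{equation}\label{crude}
x-0.21x^2\le U\le x-0.19x^2,\qquad x-1.01x^2\le V\le x-0.96x^2 .
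\end{equation}
For $0<x\le x_*$,
\begin{equation}\label{ab}
2(U-V)(1-U)<(U+V)^2<4x(1-U).
\end{equation}
\end{lemma}

\begin{proof}
\emph{An approximate solution.} On $[0,1]$ put $\tilde U=x-\frac15x^2+\psi$ and $\tilde V=x-x^2+\varphi$, where
\[
\psi=\frac{10x^3-5x^4-x^7}{1000},\qquad \varphi=\dot\psi+\psi=\frac{70x^3-45x^4-15x^7}{1000}.
\]
These polynomials obey
\begin{gather*}
0\le\psi\le0.005x^2,\qquad 0.01x^3\le\varphi\le0.028x^2,\qquad 3\psi\le2\varphi,\\
|\varphi-\dot\varphi|\le\min(0.16,\ 0.35x^3).
\end{gather*}
The pair $(\tilde U,\tilde V)$ solves the first equation of (\ref{UV}) exactly. Its defect in the second is
\[
E=(1-\tilde U)(\dot{\tilde V}-2x)+(x+\tilde V)(\tilde U+\tilde V)=\frac{x^3P(x)}{1000}+\varphi^2+\psi(\varphi-\dot\varphi),
\]
where $P=20-80x+130x^2+12x^3-210x^4+148x^5-12x^6$. In the basis $x^j(1-x)^{7-j}$, $j=0,\dots,7$, the polynomial $xP$ has coefficients
\[
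0,\ 20,\ 40,\ 30,\ 132,\ 106,\ 4,\ 8 .
\]
Each lies between $0$ and $8\binom7j$, so $0\le xP\le8$. It follows that $-0.001x^2\le E\le0.01x^2$.

\emph{The error.} On $0<x\le\min(1,x_*)$ let $\delta_U=U-\tilde U$ and $\delta_V=V-\tilde V=x^2\eta$. Then $\eta\to0$ at the centre, and (\ref{UV}) gives
\[
\dot\delta_U+\delta_U=\delta_V,\qquad (1-U)\,\dot\eta=-\frac E{x^2}-C_1\eta-C_2\frac{\delta_U}{x^2},
\]
where
\[
C_1=4-1.4x^2+2\varphi-3\psi+\delta_V-4\delta_U,\qquad C_2=2x+3x^2+\varphi-\dot\varphi+\delta_V .
\]
As long as $-0.006\le\eta\le0.003$, integration of the first equation gives $-0.0012\le\delta_U/x^2\le0.0006$. Hence $C_1\ge2.59$ and $0\le C_2\le5.2$. At a first point where $\eta=0.003$ we would have
\[
(1-U)\dot\eta\le0.001-0.00777+0.00624<0 .
\]
At a first point where $\eta=-0.006$ we would have
\[
(1-U)\dot\eta\ge-0.01+0.01554-0.00312>0 .
\]
Both are impossible, so these bounds on $\eta$ and $\delta_U$ hold throughout. In particular $V/x\ge1-1.006x+0.01x^2>0$, so $x_*>1$. We also obtain (\ref{crude}), together with
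\[
0.004\le V(1)\le0.013,\qquad 0.8028\le U(1)\le0.8046 .
\]

\emph{The interval $[1,x_*]$.} Here $U>0.8$ and $V\ge0$, so $dV/dx\le1-U/[2(1-U)]<-1$. Therefore $x_*<1.013$ and $V\le0.013$. Next, $dU/dx=1-(U-V)/2x<0.62$, so $u_*<0.8046+0.62\times0.013<0.813$.

\emph{Inequalities (\ref{ab}).} On $[1,x_*]$ they are immediate from $0.8<U<0.813$ and $0\le V\le0.013$. On $(0,1]$, (\ref{crude}) gives
\begin{align*}
(U+V)^2-2(U-V)(1-U)&\ge x^2\,(2.36-3.24x+1.144x^2)>0,\\
4x(1-U)-(U+V)^2&\ge x\left[4(1-x)^2+x^2(1.36-1.3225x)\right]>0.\qedhere
\end{align*}
\end{proof}

\section{Physical Analysis}\label{sec:3}

Following Knutsen (1988) and Ratanpal and Suthar (2024), we call a solution \emph{acceptable} if $p_r(R)=0$ and the following conditions hold on $0\le r\le R$.
\begin{itemize}
\item[(i)] $\rho>0$ and $p_t>0$, and $p_r>0$ for $r<R$.
\item[(ii)] $\rho$, $p_r$ and $p_t$ have negative derivatives with respect to $z=r^2$.
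\item[(iii)] $0<dp_r/d\rho<1$ and $0<dp_t/d\rho<1$.
\item[(iv)] $\rho-p_r-2p_t\ge0$.
\end{itemize}
We use $z$ in (ii) because the $r$-derivatives vanish at a regular centre. We also consider three supplementary conditions: positive anisotropy, the bound on the adiabatic index, and the no-cracking criterion of Abreu et al.\ (2007).
\begin{itemize}
\item[(v)] $\Delta>0$ for $r>0$,\quad $\Gamma=\dfrac{\rho+p_r}{p_r}\dfrac{dp_r}{d\rho}>\dfrac43$ for $r<R$,\quad and\quad $\dfrac{dp_t}{d\rho}<\dfrac{dp_r}{d\rho}$.
\end{itemize}
The upper bound on the compactness uses only part of (i)--(iv).

\begin{theorem}\label{thm:bound}
Let (\ref{metric}) be a solution with $\rho(0)>0$ and
\begin{equation}\label{H}
p_r\ge0,\qquad p_t\ge0,\qquad \rho\ge p_r+2p_t,\qquad p_t\ \text{non-increasing}.
\end{equation}
Then $2m/s\le u_*$ everywhere. Equality can occur only at $r=R$. It occurs there if and only if the solution is the limiting solution on $0\le x\le x_*$, for some scale $\kappa$.
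\end{theorem}

\begin{theorem}\label{thm:range}
An acceptable solution of compactness $\C$ exists if and only if $0<\C<u_*$. For every such $\C$ there is one that also satisfies (v) and whose potentials $A$ and $B$ are polynomials in $r^2$.
\end{theorem}

Note that (\ref{H}) implies $w\ge h\ge0$, $v\ge0$, and $u>0$ for $s>0$.

\subsection{Tangential pressure and enclosed mass}

\begin{lemma}\label{lem:comp}
Assume (\ref{H}), and let $0<x_1\le x_*$. If $h(s_1)>x_1$ at some radius $s_1$, then $u(s_1)>U(x_1)$.
\end{lemma}

\begin{proof}
Put $x=x_1s^2/s_1^2$, and evaluate $U$ and $V$ at this $x$. Since $p_t$ is non-increasing,
\begin{equation}\label{wh}
w\ge h>x\qquad\text{on }(0,s_1].
\end{equation}
Define
\[
\xi=\frac{\sqrt x+x}{\sqrt2},\qquad
\lambda=\begin{cases}x+(1-x)\xi,&x\le1,\\ 1,&x\ge1,\end{cases}\qquad
J=\frac{\lambda+v}{1-u},\qquad K=\frac{\lambda+V}{1-U}.
\]
We prove that $u>U$ and $J>K$ on $(0,s_1]$.

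At the centre, $h/x$ and $v/x$ tend to the same number $q>1$. Because $\rho(0)\ge3p_r(0)$, the limit of $u/x$ is at least $q$. Also $J-K=(q-1)x+o(x)$. So both inequalities hold near the centre. Suppose that one of them first fails at $s_0\le s_1$. From now on all quantities are evaluated at $s_0$, and derivatives are taken from the left.

If $u=U$, then $J\ge K$ gives $v\ge V$. Hence $\dot u-\dot U=2(w-x)+v-V>0$, which is impossible at a first zero of $u-U$.

It remains to exclude the case $u>U$, $J=K$. We shall show that then $\dot J>\dot K$. Write $y=1-u$ and $Y=1-U$. From $u>U$ and $Ky=\lambda+v\ge\lambda$ we get
\begin{equation}\label{yrange}
\frac1Y<\frac1y\le\frac1Y\left(1+\frac V\lambda\right).
\end{equation}

\emph{Step 1: $2K\ge k$.} Since $y(2K-k)=2\lambda+v-u$, it suffices to show that $u\le2\lambda$. This is clear if $\lambda\ge\frac12$.

Suppose that $\lambda<\frac12$. Then $x<1$, and the identities $\lambda-1=(1-x)(\xi-1)$ and $\lambda-\xi=x(1-\xi)$ give $\xi\le\lambda<\frac12$. Hence $x<\frac14$, and (\ref{crude}) gives $V\le x\le2\lambda^2$ and $U\le2V$. By (\ref{yrange}),
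\[
u\le\frac{V+\lambda U}{\lambda+V}\le\frac{2\lambda^2+2\lambda V}{\lambda+V}=2\lambda .
\]

\emph{Step 2: reduction to one inequality.} By (\ref{uv}), (\ref{wh}) and Step 1,
\begin{align*}
y\dot J&=\dot\lambda+2h+w(2K-k)-vk+K(v-u)\\
&>\dot\lambda+2x-(x+v)k+K(2x+v-u).
\end{align*}
Substituting $u=1-y$ and $v=Ky-\lambda$ turns this into
\[
\dot J>2K+\frac{P_1}y+\frac{P_2}{y^2},
\]
where
\[
P_1=\dot\lambda+3x-\lambda+K(x+\lambda-2),\qquad P_2=(\lambda-x)(1-\lambda).
\]
For the limiting solution the same computation is an equality, $\dot K=2K+P_1/Y+P_2/Y^2$. Therefore
\[
\dot J-\dot K>\left(\frac1y-\frac1Y\right)T,\qquad T=P_1+\frac{2P_2}Y+P_2\left(\frac1y-\frac1Y\right),
\]
and it suffices to prove $T\ge0$.

\emph{Step 3: $T\ge0$.} If $x>1$, then $P_2=0$ and $P_1=3x-1+K(x-1)>0$.

Let $x\le1$. Put $\zeta=\sqrt x$ and $\omega=(1-x)/Y$. We have $0\le\omega\le1$ by (\ref{crude}), and $\xi\le\sqrt2$. Moreover
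\begin{gather*}
P_2=(1-x)^2\xi(1-\xi),\qquad \dot\lambda=2x(1-\xi)+(1-x)\dot\xi,\\
x+\lambda-2=-(1-x)(2-\xi),\qquad (1-x)K=\omega\,[x+V+(1-x)\xi].
\end{gather*}
These identities give
\begin{align*}
P_1+\frac{2P_2}Y&=(2-\xi)\,[2x-\omega(x+V)]+(1-x)\,[\dot\xi-\xi-\omega\xi^2]\\
&\ge(2-\xi)(x-V)+(1-x)\,[\dot\xi-\xi-\xi^2].
\end{align*}
Now $x-V\ge0.96x^2$, $\dot\xi-\xi=x/\sqrt2$ and $\xi^2=x(1+\zeta)^2/2$. So the last expression is at least $xF(\zeta)$, where
\[
F=\left(\tfrac1{\sqrt2}-\tfrac12\right)-\zeta+\left(1.92-\tfrac1{\sqrt2}\right)\zeta^2+\left(1-\tfrac{0.96}{\sqrt2}\right)\zeta^3-\left(\tfrac{0.96}{\sqrt2}-\tfrac12\right)\zeta^4 .
\]
The last two terms have a non-negative sum on $[0,1]$. Hence
\[
F\ge0.207-\zeta+1.21\zeta^2>0,
\]
because the quadratic has negative discriminant.

If $\xi\le1$, then $P_2\ge0$ and so $T>0$. If $\xi>1$, then $\lambda\ge1$ and $\zeta>\frac34$, so $F>0.137$. In this case (\ref{yrange}), (\ref{crude}) and $\xi(\xi-1)<0.59$ give
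\[
-P_2\left(\frac1y-\frac1Y\right)\le(1-x)\,\xi(\xi-1)\,V\le0.59\,(1-x)(1-0.96x)\,x<0.12\,x .
\]
Again $T>0$. Thus $\dot J>\dot K$, which is impossible at a first zero of $J-K$.
\end{proof}

\subsection{The maximum compactness}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Lemma \ref{lem:fam}, $U$ has a smooth inverse $X:[0,u_*]\to[0,x_*]$. Let $s_0$ be the first radius at which $u=u_*$, or $s_0=s(R)$ if there is none. Applying Lemma \ref{lem:comp} with $x_1=X(u)$ shows that
\begin{equation}\label{hX}
h\le X(u)\qquad\text{on }(0,s_0].
\end{equation}

In the rest of the proof the functions of the limiting solution are evaluated at $X=X(u)$, so that $U=u$. Put
\[
D=v-V,\qquad k_0=\frac{U+V}{1-U},\qquad S=\frac{dV}{dU},\qquad \beta=k_0+2S .
\]
Equations (\ref{UV}) give
\begin{equation}\label{slope}
2X-(X+V)k_0-S\,(2X+V-U)=0 .
\end{equation}
It follows that
\[
(2X+V-U)\,\beta=4X-\frac{(U+V)^2}{1-U},\qquad (2X+V-U)(2-\beta)=\frac{(U+V)^2}{1-U}-2(U-V).
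\]
The factor $2X+V-U$ is positive by Lemma \ref{lem:fam}, so (\ref{ab}) yields $0<\beta<2$.

We have $\dot D=\dot v-S\dot u$ and $k=k_0+D/(1-u)$. Using (\ref{uv}) and subtracting (\ref{slope}), we obtain
\begin{equation}\label{Ddot}
\dot D+\chi D=-(2-\beta)(X-h)-\beta\,(w-h),\qquad \chi=\frac{\beta+k_0}2+\frac{w+v}{1-u}\ge0 .
\end{equation}
The right-hand side is non-positive by (\ref{hX}) and $w\ge h$. So $D$ cannot increase where it is positive. Since $D\to0$ at the centre, $D\le0$ on $(0,s_0]$.

Suppose that $u(s_0)=u_*$. There $V=0$, so $0\le v=D\le0$ and $v=0$. Since $\dot u\ge0$ at $s_0$, we have $2w\ge u_*>0$. As $u_*>\frac23$,
\[
\dot v\le w\left(2-\frac{u_*}{1-u_*}\right)<0 .
\]
Because $p_r\ge0$, this forces $s_0=s(R)$. The bound follows, and equality can occur only at $r=R$.

Suppose that equality does occur. By (\ref{Ddot}), $D\exp\int\chi\,ds/s$ is non-increasing, and it vanishes at $s_0$. Hence $D\ge0$, and so $D\equiv0$. Equation (\ref{Ddot}) now gives $w=h=X$. Comparing (\ref{uv}) with (\ref{UV}) shows that $\dot X=2X$, that is, $X=\kappa s^2$. The solution is therefore the limiting solution. The converse is the definition (\ref{ustar}).
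\end{proof}

\subsection{Exact solutions of every smaller compactness}

\begin{proof}[Proof of Theorem \ref{thm:range}]
An acceptable solution satisfies (\ref{H}), and its tangential pressure is not constant. Theorem \ref{thm:bound} gives $0<\C<u_*$.

Conversely, take the family (\ref{family}) with $d>3$ and $0<\varepsilon\le\frac12$. By Lemma \ref{lem:fam}, $\Pi$ increases from $0$ to $1$, so (i) and (ii) hold. Furthermore
\begin{gather*}
\frac{dp_r}{d\rho}=\frac1{1+\varepsilon},\qquad \frac{dp_t}{d\rho}=\frac\varepsilon{1+\varepsilon},\qquad 8\pi\Delta=\kappa(1-\varepsilon)\Pi,\\
8\pi(\rho-p_r-2p_t)=\kappa\,(d-3+\varepsilon\Pi)>0 .
\end{gather*}
Since $\rho>3p_r$, we also have $\Gamma>4/(1+\varepsilon)\ge\frac83$. So (i)--(v) hold. Along the path $d=3+t$, $\varepsilon=t/(2+2t)$, the compactness is continuous. By Lemma \ref{lem:fam} it tends to $u_*$ as $t\to0$ and to $0$ as $t\to\infty$. It therefore takes every value in $(0,u_*)$.

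Fix a member of compactness $\C$. By (\ref{back}) its potentials are smooth functions of $z$ on an interval $[0,z_1]$ that extends slightly beyond the surface. We choose $z_1$ so close to the surface that, on $[0,z_1]$,
\begin{equation}\label{open}
\begin{gathered}
n,\ \rho,\ p_t,\ \rho-p_r-2p_t>0,\qquad \frac{du}{dz}>0,\qquad \frac{d\rho}{dz}<0,\\
0<\frac{dp_t}{d\rho}<\frac{dp_r}{d\rho}<1,\qquad(\rho+p_r)\frac{dp_r}{d\rho}>\frac43\,p_r,\qquad p_r(z_1)<0<p_r(0).
\end{gathered}
\end{equation}
Any pair of positive potentials satisfying (\ref{open}) has a unique zero of $p_r$, which is simple. When cut off at that zero it satisfies (i)--(v). Here $\Delta>0$ follows from $\Delta(0)=0$ and $d\Delta/dz>0$.

By (\ref{field}), the density and pressures are polynomials in $z$, $1/A$, $1/B$ and the first two $z$-derivatives of $A$ and $B$. Hence (\ref{open}) holds on a neighbourhood of $(A,B)$ in $C^3[0,z_1]$, and the compactness is continuous on that neighbourhood.

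Now replace $A$ by $(1+\tau z)A$, with $|\tau|\le\tau_0$ and $\tau_0$ small. This leaves $u$ unchanged and adds $4n\tau z/(1+\tau z)$ to $v$. The surface moves outward for $\tau>0$ and inward for $\tau<0$. Since $u$ is increasing, the compactnesses at $\tau=\pm\tau_0$ lie strictly on opposite sides of $\C$.

By the Weierstrass theorem, choose polynomials $\hat A$ and $\hat B$ close to $A$ and $B$ in $C^3[0,z_1]$. If they are close enough, then $((1+\tau z)\hat A,\hat B)$ satisfies (\ref{open}) for all $|\tau|\le\tau_0$, and its compactnesses at $\pm\tau_0$ still lie on opposite sides of $\C$. Some $\tau$ therefore gives compactness exactly $\C$. The rescalings needed for the exterior matching keep the potentials polynomial.
\end{proof}

\subsection{Two explicit models}

We first locate the solution of Ratanpal and Suthar (2024) within the range $(0,u_*)$. It has $B=a/\sqrt{1+br^2}$ and $A\propto1+\ell\ln(1+br^2)$, with $b>0$. Then $n=1/(1+br^2)$, and
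\[
8\pi\rho(0)=\frac{6b}{a^2},\qquad 8\pi p_r(0)=\frac{(4\ell-2)b}{a^2}.
\]
The condition $p_r(R)=0$ reads $1/\ell=4/(2+bR^2)-\ln(1+bR^2)$. At the centre, (i) and (iv) require $\frac12<\ell\le1$, so
\[
(2+bR^2)\left[1+\ln(1+bR^2)\right]\le4 .
\]
Since $\ln\frac53>\frac12$, this forces $bR^2<\frac23$. With the smooth matching of Section \ref{sec:2}, every acceptable member therefore has $\C=1-(1+bR^2)^{-2}<0.64$.

One more term in $B$ is enough to come close to $u_*$. Let $b=0.49$, $c=0.010025$, $\gamma=\sqrt c$ and $Q=1+br^2+cr^4$. Up to the rescalings of Section \ref{sec:2}, take
\begin{equation}\label{example}
B=\frac a{\sqrt Q},\qquad
A=\left(\frac Q{1-cr^4}\right)^{59/40}\left(\frac{1-\gamma r^2}{1+\gamma r^2}\right)^{931/(8000\gamma)} .
\end{equation}
Put $\kappa=a^{-2}$, so that $x=r^2/Q$. Then
\[
n=\frac{1-cr^4}Q,\qquad n^2=1-0.98x+0.2x^2,\qquad \frac{d\ln A}{dx}=\frac{1.96-1.18x}{4n^2}.
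\]
The field equations give
\[
8\pi\rho=\kappa\,(2.94-x),\qquad 8\pi p_r=0.98\,\kappa\,(1-x),\qquad 8\pi p_t=\kappa\,(0.98-f),
\]
where $f=x\,(0.0392+0.2058x-0.1921x^2)/n^2$. The surface is $x=1$, where $R^2$ is the smaller root of $cz^2-0.51z+1=0$. There $cR^4<1$ and $\C=0.78$.

In the basis $x^j(1-x)^{4-j}$, $j=0,\dots,4$, the polynomials $n^4\,df/dx$ and $n^4$ have coefficients
\[
(0.0392,\ 0.5684,\ 0.684176,\ 0.196468,\ 0.003072)\quad\text{and}\quad(1,\ 2.04,\ 1.4804,\ 0.4488,\ 0.0484).
\]
Termwise comparison gives $0.03<df/dx<0.5$ on $[0,1]$. Now $dp_r/d\rho=0.98$ and $dp_t/d\rho=df/dx$, while
\[
8\pi\Delta=\kappa\,(0.98x-f),\qquad 8\pi(\rho-p_r-2p_t)=\kappa\,(2f-0.02x).
\]
Conditions (i)--(v) follow, with $\Gamma\ge3.92$.

In curvature coordinates, (\ref{example}) has the density of the seventh solution of Tolman (1939) and a linear radial equation of state. This class is known, and Ivanov (2017) exhibits acceptable members with $\C$ between $0.27$ and $0.35$. The parameters chosen here show that the class comes within about four per cent of the universal limit.

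\section{Conclusion}\label{sec:4}

Anisotropic stellar models are usually built from a chosen potential or equation of state and then tested at selected parameter values. We have found the range of compactness that these tests allow, independently of any such choice. An acceptable star of mass $M$ has areal radius greater than $2M/u_*>2.46M$, and its surface redshift is less than $(1-u_*)^{-1/2}-1<1.32$. The bound $8/9$ gives $2.25M$ and $2$ for the same quantities.

The constant $u_*$ is defined by (\ref{UV}) and (\ref{ustar}) and cannot be lowered, because exact solutions with polynomial isotropic potentials attain every smaller compactness. Given non-negative pressures and condition (iv), the improvement on $8/9$ comes from the monotonicity of $p_t$ alone. Imposing decreasing density, causality and the conditions (v) does not reduce the constant further. The adiabatic index and the no-cracking criterion are only indicators of stability, and we make no claim about the spectrum of radial oscillations.

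\end{document}
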